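\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[Rigidity under arbitrary isomorphisms]{Rigidity of $\ell^p$ Roe-type algebras under arbitrary isomorphisms}
\author{Claude}
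\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\in[1,\infty)$, and consider coarse spaces with bounded geometry, not necessarily metrizable. We prove that every algebra isomorphism between their $\ell^p$ uniform Roe algebras is induced by a bijective coarse equivalence, up to an inner automorphism. We also prove that a Morita equivalence or stable isomorphism of these algebras, or an isomorphism of any $\ell^p$ Roe-type algebras, forces the spaces to be coarsely equivalent. As a consequence, we determine the outer automorphism groups of the $\ell^p$ uniform Roe algebra and the $\ell^p$ Roe algebra. No isomorphism is assumed to be isometric, and no condition such as property A is imposed on the spaces.
\end{abstract}

\maketitle
\parskip 4pt

\section{Introduction}

A Roe-type algebra is an algebra of operators that move functions on a discrete space by an approximately bounded amount. The rigidity problem asks whether the large-scale geometry of the space can be read off from such an algebra. For operators on Hilbert space, a series of papers beginning with \cite{SW} has given very general positive answers. For operators on $\ell^p$, the known answers require either that the isomorphism be isometric \cite{CL} or that the spaces satisfy a regularity condition \cite{BV}. Our purpose is to dispense with both requirements.

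We work with the following class of spaces.

\begin{defn}
A \emph{coarse space} is a nonempty set $X$ with a family of subsets of $X\times X$, called \emph{entourages}, which contains the diagonal and is closed under subsets, finite unions, inverses and compositions. For an entourage $E$ and $A\subseteq X$, put
\[E[A]=\{x':(x',x)\in E\text{ for some }x\in A\}.\]
The space has \emph{bounded geometry}, or is \emph{uniformly locally finite}, if $\sup_x|E[x]|<\infty$ for every entourage $E$.
\end{defn}

In a metric space, the entourages are the sets on which the metric is bounded. Our spaces need not be metrizable, countable or coarsely connected.

\begin{defn}
A map $f:X\to Y$ is \emph{uniformly expansive} if $f\times f$ takes entourages to entourages. Maps $f,f':X\to Y$ are \emph{close} if $\{(f(x),f'(x)):x\in X\}$ is an entourage. A uniformly expansive map $f$ is a \emph{coarse equivalence} if it has a \emph{coarse inverse}, that is, a uniformly expansive map $g:Y\to X$ with $fg$ and $gf$ close to the identities.
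\end{defn}

Let $S$ be $\N=\{0,1,\dots\}$ or a nonempty initial segment of it, and put $L_X=\ell^p(X\times S)$. Let $\chi_A$ be the coordinate projection onto $\ell^p(A\times S)$. The \emph{blocks} of an operator $T$ are the $S\times S$ matrices $T_{x'x}=\chi_{x'}T\chi_x$.

\begin{defn}
An operator $T\in B(L_X)$ is
\begin{itemize}
\item \emph{controlled} if $\{(x',x):T_{x'x}\ne0\}$ is an entourage;
\item \emph{quasi-local} if for each $\eps>0$ there is an entourage $E$ with $\|\chi_{X\setminus E[A]}T\chi_A\|\le\eps$ for all $A\subseteq X$;
\item \emph{locally compact} if all its blocks are compact.
\end{itemize}
Let $B^p(X;S)$ be the norm closure of the controlled operators with finitely supported blocks. The \emph{$\ell^p$ uniform Roe algebra} is $B^p_u(X)=B^p(X;\{0\})$, and the \emph{$\ell^p$ Roe algebra} is $B^p(X)=B^p(X;\N)$.
\end{defn}

We write $B^p_{ql}(X)$ for the algebra of quasi-local operators on $\ell^p(X)$, and $UB^p(X)$ for the closure of the controlled operators on $\ell^p(X\times\N)$ whose blocks have uniformly bounded rank. All of these algebras fall under the next definition, as does every $\ell^p$ Roe-type algebra in the sense of \cite{CL}.

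\begin{defn}\label{def:like}
An \emph{$\ell^p$ Roe-like algebra} over $X$ is a closed subalgebra of $B(L_X)$ that consists of locally compact quasi-local operators and contains every controlled operator whose blocks are finitely supported and of rank at most one.
\end{defn}

Let $\cK$ be either $K(\ell^p(\N))$ or the closure $\overline M^p_\infty$ of the finitely supported matrices; these differ only for $p=1$. The \emph{stabilization} $B^p_u(X)\otimes\cK$ is the closed span of the elementary tensors in $B(\ell^p(X\times\N))$. The choice $\cK=K(\ell^p(\N))$ gives the algebra $B^p_s(X)$ of \cite{CL}. Throughout, an \emph{isomorphism} is a bijective homomorphism of complex algebras, with no continuity assumed.

For $p=2$, the main results since the work of \v Spakula and Willett \cite{SW} and White and Willett \cite{WW} on spaces with property A are as follows.

\begin{thm}\label{thm:old2}
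Let $X$ and $Y$ be coarse spaces with bounded geometry.
\begin{enumerate}
\item \cite{BBFKVW,MV} For metric spaces, a Morita equivalence of the uniform Roe $C^*$-algebras, or a $*$-isomorphism of the Roe $C^*$-algebras, implies coarse equivalence.
\item \cite{Vig} For metric spaces, a $*$-isomorphism of the uniform Roe $C^*$-algebras, or of the quasi-local algebras, implies bijective coarse equivalence.
\item \cite{Zh} In general, a $*$-isomorphism of the uniform Roe $C^*$-algebras implies bijective coarse equivalence.
\end{enumerate}
\end{thm}

The papers \cite{MV} and \cite{Vig} also compute the outer automorphism groups of the Roe and uniform Roe $C^*$-algebras of metric spaces. For other exponents, the best results that we know of are due to Chung and Li and to Braga and Vignati.

\begin{thm}\label{thm:oldp}
Let $X$ and $Y$ be metric spaces with bounded geometry, and let $p\in[1,\infty)$.
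\begin{enumerate}
\item \cite[Theorem 1.7]{CL} Suppose $p\neq2$. An isometric isomorphism $B^p_u(X)\cong B^p_u(Y)$ implies bijective coarse equivalence. An isometric isomorphism of the stabilizations, or of $\ell^p$ Roe-type algebras, implies coarse equivalence.
\item \cite[Corollary 1.3 and Theorem 1.5]{BV} A Banach algebra isomorphism $B^p_u(X)\cong B^p_u(Y)$ implies coarse equivalence if all ghost idempotents in both algebras are compact, and bijective coarse equivalence if $Y$ has property A.
\end{enumerate}
\end{thm}

Our main theorem removes the extra hypotheses from all of these statements. For a bijection $h$, let $W_h$ be the isometry $\delta_x\mapsto\delta_{h(x)}$, and write $\Ad U(T)=UTU^{-1}$.

\begin{thm}\label{thm:main} (see Theorems \ref{thm:like}, \ref{thm:uniform}, \ref{thm:stable} and \ref{thm:roe})
Let $X$ and $Y$ be coarse spaces with bounded geometry, and let $p\in[1,\infty)$.
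\begin{enumerate}
\item The algebras $B^p_u(X)$ and $B^p_u(Y)$ are isomorphic if and only if $X$ and $Y$ are bijectively coarsely equivalent. Every isomorphism equals $\Ad(uW_h)$ for a bijective coarse equivalence $h$ and an invertible element $u$ of $B^p_u(Y)$. The same is true with $B^p_{ql}$ in place of $B^p_u$.
\item The algebras $B^p_u(X)$ and $B^p_u(Y)$ are stably isomorphic if and only if they are Morita equivalent, if and only if $X$ and $Y$ are coarsely equivalent.
\item If some $\ell^p$ Roe-like algebra over $X$ is isomorphic to some $\ell^p$ Roe-like algebra over $Y$, then $X$ and $Y$ are coarsely equivalent. The converse holds for $UB^p$ and $B^p$. Every isomorphism $B^p(X)\to B^p(Y)$ is induced by a coarse equivalence, up to conjugation by an invertible multiplier.
\end{enumerate}
\end{thm}

Let $\mathrm{Coa}(X)$ and $\mathrm{BijCoa}(X)$ be the groups of closeness classes of coarse equivalences and of bijective coarse equivalences of $X$. Let $\Out$ denote the group of automorphisms modulo conjugations by invertible multipliers.

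\begin{cor} (see Corollaries \ref{cor:outu} and \ref{cor:outroe})
For every coarse space $X$ with bounded geometry and every $p\in[1,\infty)$,
\[\Out(B^p_u(X))\cong\Out(B^p_{ql}(X))\cong\mathrm{BijCoa}(X),\qquad\Out(B^p(X))\cong\mathrm{Coa}(X).\]
\end{cor}

Even for $p=2$, we have not found parts (2) and (3), the quasi-local case of (1), or the corollary in the literature for general coarse spaces. See \cite{MVf} for countably generated coarse structures.

The proof in \cite{CL} rests on Lamperti's description of the isometries of $\ell^p$, which says nothing about general invertible operators. Instead, as in \cite{SW}, we define the coarse equivalence by means of large blocks of an implementing operator. Random signs were used to find large blocks in \cite{MV}. Zhang \cite{Zh} showed that, for a unitary with scalar entries, a fourth moment estimate and a paving lemma make this strategy work without a metric. Lemmas \ref{lem:local} and \ref{lem:conc} develop his two ideas for operators on $\ell^p$ with infinite-dimensional blocks.

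To describe the isomorphisms themselves, we recover the implementing operator as an average over diagonal signs. For metric spaces, such averages are handled by the Baire category argument of \cite{BF}, as was done for derivations in \cite{LW}. In general there are too many entourages for that argument. Our main new device is a countable family of compact convex sets of operators which forget the entourage, but whose members can still be paved on $\ell^p$.

In section 2, we construct the coarse equivalence for all Roe-like algebras at once. In section 3, we approximate the implementing operator and obtain the bijection. Section 4 treats stable isomorphisms, Morita equivalences and the isomorphisms of $\ell^p$ Roe algebras.

\section{Isomorphic $\ell^p$ Roe-like algebras}

In this section, we show that isomorphic Roe-like algebras come from coarsely equivalent spaces. From now on, $X$ and $Y$ have bounded geometry, and $\cA$ and $\cB$ are $\ell^p$ Roe-like algebras on $L_X=\ell^p(X\times S)$ and $L_Y=\ell^p(Y\times S')$. The conjugate exponent of $p$ is $p'$.

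A vector or functional lies \emph{over} $A$ if it is supported in $A\times S$. We abbreviate $\delta_{(x,0)}$ to $\delta_x$, write $\delta_x^*$ for the corresponding coordinate functional, and put $e=\sum_x\delta_x\otimes\delta_x^*\in\cA$. A bounded family of vectors is \emph{tight} if for each $\eps>0$ there is $N$ such that every member is within $\eps$ of a vector over at most $N$ points. The following properties of a quasi-local operator $T$ are immediate from bounded geometry.
\begin{itemize}
\item[(Q1)] For each $\tau>0$, the set $\{(x',x):\|T_{x'x}\|>\tau\}$ is an entourage.
\item[(Q2)] $T$ maps a bounded family of vectors, each over one point, to a tight family.
\item[(Q3)] If $T$ is locally compact, then $T\chi_x$ and $\chi_xT$ are compact.
\end{itemize}
For $p>1$, transposition $T\mapsto T^t$ takes $\ell^p$ Roe-like algebras to $\ell^{p'}$ Roe-like algebras, and $B^p(X;S)$ to $B^{p'}(X;S)$. This will let us assume that $p\le2$.

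Our first lemma extends \cite[Lemma 2.1]{CL} to corners and to disconnected spaces.

\begin{lem}\label{lem:spatial}
Let $Q$ be the identity of $L_Y$ or an idempotent in $\cB$. For every isomorphism $\Phi:\cA\to Q\cB Q$ there are bounded operators $U:L_X\to L_Y$ and $V:L_Y\to L_X$ with $VU=1$, $UV=Q$ and $\Phi(a)=UaV$ for all $a\in\cA$.
\end{lem}

\begin{proof}
Let $X_\alpha$ be the coarse components of $X$, that is, the classes of the relation ``$\{(x,x')\}$ is an entourage'', and let $Y_\beta$ be those of $Y$. By (Q1), quasi-local operators are block diagonal with respect to the components. Put $\cC=Q\cB Q$. The space $L_X$ is the $\ell^p$-sum of the $\cA$-invariant subspaces $L_\alpha=\ell^p(X_\alpha\times S)$. The space $QL_Y$ is the $\ell^p$-sum of the $\cC$-invariant subspaces $L'_\beta=Q\ell^p(Y_\beta\times S')$, where we discard those $\beta$ with $L'_\beta=0$.

If $\eta\in L'_\beta$ and $\psi$ is a coordinate functional over $Y_\beta$, then $\eta\otimes\psi\in\cB$, so $\eta\otimes\psi Q\in\cC$. Hence every $L'_\beta$ is a simple $\cC$-module, and the Banach algebra $\cC$ is semisimple. A surjective homomorphism from a Banach algebra onto a semisimple Banach algebra is bounded \cite{Joh}. Thus $\Phi$ and $\Phi^{-1}$ are bounded.

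Choose $x_\alpha\in X_\alpha$, and put $e_\alpha=\delta_{x_\alpha}\otimes\delta_{x_\alpha}^*$ and $q=\Phi(e_\alpha)$. Then $q$ is a nonzero idempotent with $q\cC q=\C q$. It fixes a unit vector $\eta_\alpha$ in some $L'_{\beta(\alpha)}$. For a coordinate functional $\psi$ with $\psi(\eta_\alpha)\ne0$, the operator $q(\eta_\alpha\otimes\psi Q)q=\eta_\alpha\otimes\psi q$ is a nonzero multiple of $q$. So $q=\eta_\alpha\otimes\psi_\alpha$ with $1\le\|\psi_\alpha\|\le\|\Phi\|$.

Now $\Phi$ maps $\cA e_\alpha=\{\xi\otimes\delta^*_{x_\alpha}:\xi\in L_\alpha\}$ onto $\cC q=\{\eta\otimes\psi_\alpha:\eta\in L'_{\beta(\alpha)}\}$. The formula $\Phi(\xi\otimes\delta^*_{x_\alpha})=U_\alpha\xi\otimes\psi_\alpha$ therefore defines a bijection $U_\alpha:L_\alpha\to L'_{\beta(\alpha)}$ with
\[\|U_\alpha\|\le\|\Phi\|,\qquad\|U_\alpha^{-1}\|\le\|\Phi\|\|\Phi^{-1}\|,\qquad U_\alpha a=\Phi(a)U_\alpha\quad(a\in\cA).\]
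The map $\alpha\mapsto\beta(\alpha)$ is injective, because $\Phi(e_\alpha)$ annihilates $L'_{\beta(\alpha')}$ exactly when $\alpha'\ne\alpha$. If it missed some $\beta$, then a nonzero operator $\eta\otimes\psi Q$ associated with $\beta$ would have a preimage annihilating every $L_\alpha$, which is impossible. Take $U=\bigoplus_\alpha U_\alpha:L_X\to QL_Y$ and $V=U^{-1}Q$.
\end{proof}

We need a paving lemma that assumes a bound on row sums only. It goes back to Ball (see \cite{BT}; compare \cite{BHKW}), and we include the short proof.

\begin{lem}\label{lem:ball}
Let $(m_{ij})_{i,j\in I}$ be a nonnegative matrix with bounded row sums, and let $\eps>0$. There is a finite partition of $I$ such that $\sum_{j\in J\setminus\{i\}}m_{ij}\le\eps$ for every part $J$ and every $i\in J$.
\end{lem}

\begin{proof}
Let $C$ be strictly larger than all row sums, and choose $k\ge2C/\eps$. We show that $k$ parts suffice. By compactness of $\{1,\dots,k\}^I$, we may assume $2\le|I|<\infty$. Set the diagonal to zero, and increase the other entries so that they are positive and each row sums to $C$. By the Perron--Frobenius theorem there are $\pi_i>0$ with $\sum_i\pi_im_{ij}=C\pi_j$. The symmetric weights $w_{ij}=\pi_im_{ij}+\pi_jm_{ji}$ satisfy $\sum_jw_{ij}=2C\pi_i$. Choose a $k$-colouring that minimizes the total weight of monochromatic pairs. If $J$ is the colour class of $i$, then recolouring $i$ does not lower this total, so $\pi_i\sum_{j\in J}m_{ij}\le\sum_{j\in J}w_{ij}\le2C\pi_i/k$.
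\end{proof}

The next notion covers both isomorphisms and Morita equivalences.

\begin{defn}
A \emph{link} between $\cA$ and $\cB$ is a pair of finite sets $\cU\subseteq B(L_X,L_Y)$ and $\cV\subseteq B(L_Y,L_X)$ such that
\begin{itemize}
\item[(L1)] $U\cA V\subseteq\cB$ and $V\cB U\subseteq\cA$ for all $U\in\cU$ and $V\in\cV$;
\item[(L2)] the identity of $L_X$ lies in the span of the products $VU$, and the identity of $L_Y$ lies in the span of the products $UV$.
\end{itemize}
\end{defn}

This definition is symmetric in $X$ and $Y$. Fix a link for the next three lemmas. Inserting the identities from (L2), and using (L1) and (Q3), we see that
\begin{equation}\label{eq:compact}
\chi_yUa\ \text{ and }\ bU\chi_x\ \text{ are compact}\qquad(U\in\cU,\ a\in\cA,\ b\in\cB).
\end{equation}

\begin{lem}\label{lem:local}
Let $(x_i,x_i',y_i)_{i\in I}$ be a family in $X\times X\times Y$ such that $\{(x_i,x_i')\}_{i\in I}$ is an entourage, the map $i\mapsto x_i$ is uniformly finite-to-one, and
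\[\inf_i\max_{V\in\cV}\|V_{x_i'y_i}\|>0.\]
Let $\zeta_i$ be a finitely supported vector over $x_i$ with $\|\zeta_i\|\le1$. For every $U\in\cU$ and $\eps>0$, there is an entourage $F$ of $Y$ with $\|\chi_{Y\setminus F[y_i]}U\zeta_i\|\le\eps$ for all $i$. In particular, the family $(U\zeta_i)$ is tight.
\end{lem}

\begin{proof}
It suffices to treat each part of a finite partition of $I$. By bounded geometry, $i\mapsto x_i'$ is also uniformly finite-to-one. So we may assume that both $i\mapsto x_i$ and $i\mapsto x_i'$ are injective, and that $\|V_{x_i'y_i}\|>\tau>0$ for one $V\in\cV$ and all $i$. Choose a unit vector $\eta_i$ over $y_i$ and a finitely supported functional $\phi_i$ of norm one over $x_i'$ with $|\phi_i(V\eta_i)|\ge\tau$.

Put $\gamma=\eps\tau/(1+\|U\|)$. The matrix $m_{ij}=|\phi_j(V\eta_i)|^p$ has row sums at most $\|V\|^p$. By Lemma \ref{lem:ball}, after a further partition we have $\sum_{j\ne i}m_{ij}\le\gamma^p$ for all $i$. The operator $a=\sum_j\zeta_j\otimes\phi_j$ belongs to $\cA$. Since the $\zeta_j$ have disjoint supports,
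\[\|UaV\eta_i-\phi_i(V\eta_i)U\zeta_i\|\le\gamma\|U\|.\]
As $UaV\in\cB$ is quasi-local, there is an entourage $F$ with $\|\chi_{Y\setminus F[y_i]}UaV\eta_i\|\le\gamma$ for all $i$. Hence $\tau\|\chi_{Y\setminus F[y_i]}U\zeta_i\|\le\gamma(1+\|U\|)=\eps\tau$.
\end{proof}

The next two lemmas use the following inequality, valid for vectors $v_k$ in an $\ell^p$ space with $p\le2$ and independent uniform signs $\sigma_k$:
\begin{equation}\label{eq:type}
\Ex\Big\|\sum_k\sigma_kv_k\Big\|^p\le\sum_k\|v_k\|^p.
\end{equation}
It follows coordinatewise from $\Ex|\sum\sigma_kt_k|^p\le(\sum|t_k|^2)^{p/2}\le\sum|t_k|^p$. We also use Kahane's inequality \cite[Section 6.2]{AK}: there is a constant $K$, depending only on $p$, such that $\Ex\|Z\|^{2p}\le K(\Ex\|Z\|^p)^2$ for every such sum $Z$.

\begin{lem}\label{lem:conc}
If $p\le2$, there is a map $f:X\to Y$ such that
\[\inf_{x}\max_{V\in\cV}\|V_{x,f(x)}\|>0.\]
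\end{lem}

\begin{proof}
Put $\mu(x)=\max_V\sup_y\|V_{xy}\|$. We must show that $\inf\mu>0$. By (L2), there is $c>0$ such that for each $x$ some $U\in\cU$ and $V\in\cV$ satisfy $|\delta_x^*VU\delta_x|\ge c$. In particular $\mu(x)>0$. If $p=1$, then $\sup_y\|V_{xy}\|=\|\chi_xV\|$, and we are done.

Let $p>1$, and suppose that $\mu(x_n)\to0$. We may assume that the $x_n$ are distinct and that, for fixed $U\in\cU$ and $V_0\in\cV$, the vectors $\xi_n=U\delta_{x_n}$ satisfy $|\delta^*_{x_n}V_0\xi_n|\ge c$. No subsequence of $(\xi_n)$ is tight, since tightness would give, for every $\eps>0$ and a suitable $N$,
\[c\le\eps\|V_0\|+N\mu(x_n)\|U\|\]
along that subsequence. We shall reach a contradiction by finding a tight subsequence.

The sequence $(\delta_{x_n})$ is weakly null, and $\chi_yUe$ is compact by \eqref{eq:compact}. Thus $\chi_y\xi_n\to0$ for each $y$. After passing to a subsequence, there are finitely supported vectors $\xi_n'$ over pairwise disjoint finite sets $Y_n$ with $\|\xi_n-\xi_n'\|\to0$. For $y\in Y_n$, choose a finitely supported contraction $b_y=\chi_yb_y\chi_y$ of rank at most one that fixes $\chi_y\xi_n'$. For every choice of signs $\sigma=(\sigma_y)$ on $\bigcup_nY_n$, the operator $b_\sigma=\sum\sigma_yb_y$ lies in $\cB$.

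Define $\mathbf V:L_Y\to\ell^p(X\times S\times\cV)$ by $\mathbf V\eta=(V\eta)_{V\in\cV}$. It is bounded below by (L2). Put
\[Z_n(\sigma)=\mathbf Vb_\sigma\xi_n'=\sum_{y\in Y_n}\sigma_y\mathbf V\chi_y\xi_n'.\]
The norms $\|Z_n(\sigma)\|$ are uniformly bounded, and they are bounded away from zero for large $n$. Moreover,
\begin{equation}\label{eq:Zn}
\|Z_n(\sigma)-\mathbf Vb_\sigma U\delta_{x_n}\|\to0,
\end{equation}
and each component $Vb_\sigma U$ is quasi-local. By (Q2), for every $\sigma$ we get $\liminf_n\sup_x\|\chi_xZ_n(\sigma)\|>0$.

Now let $\sigma$ be random, and put $t_n(x)=\Ex\|\chi_xZ_n\|^p$. Kahane's inequality gives
\[\Ex\sup_x\|\chi_xZ_n\|^{2p}\le K\sum_xt_n(x)^2\le K\,\Ex\|Z_n\|^p\,\sup_xt_n(x).\]
By Fatou's lemma, the left side has positive lower limit. So there are $c'>0$ and points $x_n'$ with $t_n(x_n')\ge c'$ for large $n$. This has two consequences.

First, \eqref{eq:type} gives $c'\le\|\xi_n'\|^p\max_{y\in Y_n}\|\chi_{x_n'}\mathbf V\chi_y\|^p$. Hence there are points $y_n$ for which $\max_V\|V_{x_n'y_n}\|$ is bounded away from zero for large $n$.

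Second, the reverse Fatou lemma gives $\Ex\limsup_n\|\chi_{x_n'}Z_n\|^p\ge c'$. By \eqref{eq:Zn}, for some $\sigma$ and some $V\in\cV$, the norms $\|(Vb_\sigma U)_{x_n'x_n}\|$ are bounded away from zero along a subsequence. By (Q1), the pairs $(x_n,x_n')$ in this subsequence form an entourage.

Lemma \ref{lem:local}, applied with $\zeta_n=\delta_{x_n}$, now shows that a subsequence of $(\xi_n)$ is tight.
\end{proof}

\begin{lem}\label{lem:large}
Let $p\le2$, and let $f$ be as in Lemma \ref{lem:conc}. For every $U\in\cU$, $\tau>0$ and entourage $E$ of $X$, the set
\[\{(y,f(x')):\|U_{yx}\|>\tau\text{ and }(x,x')\in E\text{ for some }x\}\]
is an entourage of $Y$.
\end{lem}

\begin{proof}
Put $G_x=\{y:\|U_{yx}\|>\tau\}$. For $y\in G_x$, choose a finitely supported unit vector $\zeta_{x,y}$ over $x$ and a finitely supported functional $\psi_{x,y}$ of norm one over $y$ with $|\psi_{x,y}(U\zeta_{x,y})|>\tau$. For fixed $x$, the operator $b=\sum_{y\in G_x}\delta_y\otimes\psi_{x,y}$ lies in $\cB$, and $\|\chi_ybU\chi_x\|>\tau$ for all $y\in G_x$. Since $bU\chi_x$ is compact, $G_x$ is finite.

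We claim that $\sup_x|G_x|<\infty$. Suppose $G_x\ne\emptyset$, and put $\zeta=\sum_{y\in G_x}\sigma_y\zeta_{x,y}$ with random signs. Let $H$ be the number of $y\in G_x$ with $\|\chi_yU\zeta\|\ge\tau$. Changing $\sigma_y$ moves $\chi_yU\zeta$ by more than $2\tau$, so $\Ex H\ge|G_x|/2$. Also $\Ex\|\zeta\|^p\le|G_x|$ by \eqref{eq:type}. Hence some choice of signs satisfies $4H\ge|G_x|+\|\zeta\|^p$. Fix this choice, write $H_x$ for the value of $H$, and put $\zeta_x=(4H_x)^{-1/p}\zeta$. Then $\|\zeta_x\|\le1$, and for every $B\subseteq Y$ with $|B|\le N$,
\[\|\chi_{Y\setminus B}U\zeta_x\|^p\ge\frac{H_x-N}{4H_x}\,\tau^p.\]
By Lemma \ref{lem:local} for the triples $(x,x,f(x))$, the family $(U\zeta_x)$ is tight. So there is $N$ such that, for every $x$, the left side is at most $\tau^p/8$ for a suitable $B$. Then $H_x\le2N$ and $|G_x|\le8N$, proving the claim.

Finally, apply Lemma \ref{lem:local} with $\eps=\tau$ to the triples $(x,x',f(x'))$ and the vectors $\zeta_{x,y}$, indexed by all $(x,y,x')$ with $y\in G_x$ and $(x,x')\in E$. The claim shows that the index map is uniformly finite-to-one. Since $\|\chi_yU\zeta_{x,y}\|>\tau$, the resulting entourage $F$ satisfies $y\in F[f(x')]$ for all these indices.
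\end{proof}

\begin{prop}\label{prop:link}
Let $p\in[1,\infty)$. If there is a link between $\cA$ and $\cB$, then $X$ and $Y$ are coarsely equivalent. For $p\le2$, the maps $f:X\to Y$ and $g:Y\to X$ obtained from Lemma \ref{lem:conc} and its symmetric version are coarse inverses of each other.
\end{prop}

\begin{proof}
If $p>2$, then $(\cV^t,\cU^t)$ is a link between $\cA^t$ and $\cB^t$, so we may assume $p\le2$. We have $\inf_y\max_U\|U_{y,g(y)}\|>0$. Lemma \ref{lem:large} and its symmetric version therefore show that
\[\{(y,f(x)):(g(y),x)\in E\}\quad\text{and}\quad\{(x,g(y)):(f(x),y)\in F\}\]
are entourages whenever $E$ and $F$ are. Taking $E$ and $F$ to be the diagonals shows that $fg$ and $gf$ are close to the identities. If $(x',x)$ ranges over an entourage, then so does $(g(f(x')),x)$, and hence so does $(f(x'),f(x))$. Thus $f$ is uniformly expansive, and by symmetry so is $g$.
\end{proof}

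\begin{thm}\label{thm:like}
Let $X$ and $Y$ be coarse spaces with bounded geometry, and let $p\in[1,\infty)$. If $\ell^p$ Roe-like algebras over $X$ and $Y$ are isomorphic, then $X$ and $Y$ are coarsely equivalent.
\end{thm}

\begin{proof}
By Lemma \ref{lem:spatial} the isomorphism is $\Ad U$, and $(\{U\},\{U^{-1}\})$ is a link.
\end{proof}

\begin{rem}
Local compactness cannot be dropped from Definition \ref{def:like}. After identifying $\mathbb Z$ with $\{\mathrm{pt}\}\times\N$, the algebra $B^p_u(\mathbb Z)$ meets all the other requirements over a one-point space.
\end{rem}

\section{Isomorphic $\ell^p$ uniform Roe algebras}

In this section, we show that the operator implementing an isomorphism can be approximated along the coarse equivalence of section 2. For uniform Roe algebras, this produces a bijection. We continue to allow matrix blocks, since the approximation will be used again in section 4.

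\begin{defn}
Let $\cD(\eps,N)$ be the set of operators $T:L_X\to L_Y$ for which there is a nonnegative $Y\times X$ matrix $\Sigma$, with all row and column sums at most $N$, such that
\begin{equation}\label{eq:dom}
|\psi(T\xi)|\le\eps\|\psi\|\|\xi\|+\sum_{y,x}\Sigma_{yx}\|\psi\chi_y\|\|\chi_x\xi\|
\end{equation}
for all finitely supported vectors $\xi$ and functionals $\psi$. We call $T$ \emph{dominated} if for every $\eps>0$ it belongs to $\cD(\eps,N)$ for some $N$.
\end{defn}

We use the same notation for operators between any two of our spaces. For $T\in B(L_X)$, put $\diag T=\sum_x\chi_xT\chi_x$.

\begin{lem}\label{lem:dom}\leavevmode
\begin{enumerate}
\item The set $\cD(\eps,N)$ is absolutely convex, and compact for entrywise convergence. Also $\cD(\eps,N)+\cD(\eps',N')\subseteq\cD(\eps+\eps',N+N')$, and norm limits of dominated operators are dominated.
\item Suppose that $M$ has finitely supported blocks, at most $k$ of which are nonzero in each row and column. Then $\cD(\eps,N)M\subseteq\cD(\eps\|M\|,Nk\|M\|)$.
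\item Quasi-local operators are dominated.
\item If $T\in B(L_X)$ is dominated and $\eps>0$, there is a finite partition $X=\bigsqcup_lA_l$ with $\|\sum_l\chi_{A_l}T\chi_{A_l}-\diag T\|\le\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the Schur test: a scalar matrix whose absolute row and column sums are at most $N$ has norm at most $N$ on $\ell^p$.

(1) Every matrix satisfying \eqref{eq:dom} defines an operator of norm at most $\eps+N$. Each instance of \eqref{eq:dom} involves finitely many entries of $T$ and $\Sigma$. So the admissible pairs $(T,\Sigma)$ form a compact convex set in the product topology, and $\cD(\eps,N)$ is its projection. The remaining assertions follow directly from the definition.

(2) Apply \eqref{eq:dom} to $M\xi$, and multiply $\Sigma$ by the matrix of norms of the blocks of $M$.

(3) Let $E$ be an entourage witnessing the quasi-locality of $T$ for $\eps$. If $p=1$, deleting the blocks outside $E$ changes $T$ by at most $\eps$ in norm, so we may take $\Sigma=\|T\|1_E$.

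Let $p>1$ and $\|\xi\|=\|\psi\|=1$. Put $a_x=\|\chi_x\xi\|$, $b_x=\|\psi\chi_x\|$ and $s=\sum_{(x',x)\in E}b_{x'}a_x$. Define
\begin{align*}
A&=\{x:a_x^p\le b_{x'}^{p'}\text{ for some }x'\text{ with }(x',x)\in E\},\\
B&=\{x':b_{x'}^{p'}\le a_x^p\text{ for some }x\text{ with }(x',x)\in E\}.
\end{align*}
The first inequality implies $a_x^p\le b_{x'}a_x$, and the second implies $b_{x'}^{p'}\le b_{x'}a_x$. Thus $\|\chi_A\xi\|^p\le s$ and $\|\psi\chi_B\|^{p'}\le s$. Every $(x',x)\in E$ has $x\in A$ or $x'\in B$, so $\|\chi_{X\setminus B}T\chi_{X\setminus A}\|\le\eps$. Therefore
\[|\psi(T\xi)|\le\eps+\|T\|(s^{1/p}+s^{1/p'})\le2\eps+Cs,\]
where $C$ depends only on $\eps$, $p$ and $\|T\|$. By homogeneity, \eqref{eq:dom} holds with $2\eps$ and $\Sigma=C1_E$.

(4) Choose $\Sigma$ satisfying \eqref{eq:dom} with $\eps/5$. Apply Lemma \ref{lem:ball} to $\Sigma+\Sigma^t$ with $\eps/5$, and let $A_l$ be the parts. Let $\xi$ and $\psi$ be finitely supported over one part, and let $R$ be a uniformly random subset of $X$. Then
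\[\psi((T-\diag T)\xi)=4\,\Ex\,\psi(\chi_{X\setminus R}T\chi_R\xi).\]
By \eqref{eq:dom} and the Schur test, the modulus of this expression is at most
\[\frac{4\eps}5\|\psi\|\|\xi\|+\sum_{x'\ne x}\Sigma_{x'x}\|\psi\chi_{x'}\|\|\chi_x\xi\|\le\eps\|\psi\|\|\xi\|.\]
The norm of a block diagonal operator is the supremum of the norms of its blocks, so (4) follows.
\end{proof}

A \emph{cutoff} on $L_X$ is the coordinate projection onto a subset of $X\times S$ that meets each fibre $\{x\}\times S$ in a finite set. Given a coarse equivalence $f$, we call $M:L_X\to L_Y$ \emph{$f$-controlled} if $\{(y,f(x)):M_{yx}\ne0\}$ is an entourage. Since $f$ is uniformly finite-to-one, such an operator has a bounded number of nonzero blocks in each row and column.

\begin{prop}\label{prop:approx}
Let $p\le2$, and suppose that $\cA\supseteq B^p(X;S)$ and $\cB\supseteq B^p(Y;S')$. Let $U$ be an invertible operator with $U\cA U^{-1}=\cB$. Let $f$ and $g$ be given by Proposition \ref{prop:link} for the link $(\{U\},\{U^{-1}\})$. For every cutoff $P$ on $L_X$, the operator $UP$ is a norm limit of finite sums $\sum_lb_lM_l$, where $b_l\in\cB$ and $M_l$ is $f$-controlled with finitely supported blocks.
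\end{prop}

\begin{proof}
Write $V=U^{-1}$.

\emph{Step 1. For every cutoff $P$ and $\eps>0$, there is an $f$-controlled operator $M$ with finitely supported blocks such that $\|\diag(PVM)-P\|\le\eps$.}

Consider all vectors $U\zeta$, where $\zeta$ is a unit vector in the range of some $P\chi_x$. If this family were not tight, it would contain a sequence $(U\zeta_n)$ with no tight subsequence. We may assume that the underlying points $x_n$ are all equal or all distinct. In the first case the sequence lies in a compact set, and so is tight. In the second case it is tight by Lemma \ref{lem:local} for the triples $(x_n,x_n,f(x_n))$. Hence the whole family is tight.

Let $\gamma>0$, and let $N$ witness this tightness for $\gamma$. Put $G_x=\{y:\|U_{yx}\|>\gamma/N\}$. Then
\[\|\chi_{Y\setminus G_x}UP\chi_x\|\le\gamma+N\cdot\gamma/N=2\gamma.\]
By Lemma \ref{lem:large}, the sum $\sum_x\chi_{G_x}UP\chi_x$ defines a bounded $f$-controlled operator. Each summand has finitely many nonzero columns, so we can delete all but finitely many of its rows with an error of at most $\gamma$. The resulting operator $M$ satisfies $\|(M-UP)\chi_x\|\le3\gamma$ for all $x$. Thus
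\[\|\diag(PVM)-P\|=\sup_x\|P\chi_xV(M-UP)\chi_x\|\le3\gamma\|V\|.\]

\emph{Step 2. For every cutoff $P'$ on $L_Y$, the operator $VP'$ is dominated.}

For $B\subseteq Y$, put $T_B=V\chi_BP'U\in\cA$. Its entries are absolutely convergent sums over $B$, so they depend continuously on $B\in\{0,1\}^Y$. Fix $\eps>0$. By Lemma \ref{lem:dom}(1) and (3), the sets $\{B:T_B\in\cD(\eps,N)\}$, $N\in\N$, are closed and cover the compact space $\{0,1\}^Y$. By Baire's theorem, one of them contains $\{B:B\cap Y_0=B_0\}$ for some finite sets $B_0\subseteq Y_0$. For arbitrary $B$ we have
\[T_B=T_{B_0\cup(B\setminus Y_0)}-T_{B_0}+T_{B\cap Y_0},\]
and the last term takes only finitely many values. So there is $N'$ with $T_B\in\cD(3\eps,N')$ for all $B$. Writing $D_\sigma=\sum_y\sigma_y\chi_y$, we conclude that
\[VD_\sigma P'U\in\cD(6\eps,2N')\qquad\text{for all }\sigma\in\{\pm1\}^Y.\]

Let $M':L_Y\to L_X$ be any $g$-controlled operator with finitely supported blocks. By Lemma \ref{lem:dom}(2), all the operators $(VD_\sigma P'U)(M'D_\sigma)$ lie in a single set $\cD(6\eps\|M'\|,N'')$. This set is compact and convex, so it contains their entrywise average with respect to Haar measure. That average is
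\[\Ex\,[VD_\sigma(P'UM')D_\sigma]=V\diag(P'UM').\]
As $\eps$ was arbitrary, $V\diag(P'UM')$ is dominated. By Step 1 with $X$ and $Y$ interchanged, $VP'$ is a norm limit of such operators, and so it is dominated too.

\emph{Step 3.} Given $P$ and $\eps$, take $M$ as in Step 1. There is a cutoff $P'$ with $M=P'M$. By Step 2 and Lemma \ref{lem:dom}(2), the operator $VM$ is dominated, and hence so is $PVM$. Lemma \ref{lem:dom}(4) gives a finite partition with $\|\sum_l\chi_{A_l}PVM\chi_{A_l}-P\|\le2\eps$. Multiplying by $U$, we obtain
\[\Big\|\sum_l(U\chi_{A_l}PV)(M\chi_{A_l})-UP\Big\|\le2\eps\|U\|.\]
Each $U\chi_{A_l}PV$ lies in $\cB$, and each $M\chi_{A_l}$ is $f$-controlled with finitely supported blocks.
\end{proof}

We now pass to a bijection by the method of White and Willett \cite{WW}. It uses Hall's marriage theorem \cite{Hall}: a family of finite sets has distinct representatives if any $n$ of its members together contain at least $n$ points.

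\begin{thm}\label{thm:uniform}
Let $X$ and $Y$ be coarse spaces with bounded geometry, and let $p\in[1,\infty)$. Let $\cA$ and $\cB$ be closed algebras with
\[B^p_u(X)\subseteq\cA\subseteq B^p_{ql}(X),\qquad B^p_u(Y)\subseteq\cB\subseteq B^p_{ql}(Y).\]
Every isomorphism $\Phi:\cA\to\cB$ equals $\Ad(uW_h)$, where $h:X\to Y$ is a bijective coarse equivalence and $u$ is invertible in $\cB$. The map $h$ is determined by $\Phi$ up to closeness.
\end{thm}

\begin{proof}
By Lemma \ref{lem:spatial}, $\Phi=\Ad U$. Put $V=U^{-1}$, and suppose first that $p\le2$. Here $S=\{0\}$, so Proposition \ref{prop:approx} applies with $P=1$. Since the operators $b_l$ there are quasi-local, there is an entourage $F$ with
\[\|\chi_{Y\setminus F[f(A)]}U\chi_A\|<\|V\|^{-1}\qquad(A\subseteq X).\]
As $\|U\xi\|\ge\|V\|^{-1}\|\xi\|$, the operator $\chi_{F[f(A)]}U$ is injective on $\ell^p(A)$. Thus $|A|\le|F[f(A)]|$ for every finite $A$. Hall's theorem, applied to the sets $F[f(x)]$, gives an injection $f_1$ close to $f$. By symmetry, there is an injection $g_1$ close to $g$.

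The usual proof of the Cantor--Schr\"oder--Bernstein theorem gives a bijection $h$ such that, for each $x$, either $h(x)=f_1(x)$ or $g_1(h(x))=x$. Since $fg_1$ is close to the identity, $h$ is close to $f$. So $h$ is a bijective coarse equivalence, and $h^{-1}$ is close to $g$.

Put $u=UW_h^{-1}$. If $M$ is $f$-controlled, then $MW_h^{-1}$ is controlled and lies in $\cB$. Hence $u\in\cB$ by Proposition \ref{prop:approx}. Symmetrically $VW_h\in\cA$, so $u^{-1}=W_hV=\Phi(VW_h)\in\cB$.

If $p>2$, apply what we have proved to $\Ad V^t:\cA^t\to\cB^t$. It gives $V^t=vW_h$ with $v$ invertible in $\cB^t$, and then $U=(v^t)^{-1}W_h$.

For uniqueness, suppose that $\Ad(uW_h)=\Ad(u'W_{h'})$. Then $d=W_{h'}^{-1}u'^{-1}uW_h$ commutes with $\ell^\infty(X)$, so it is an invertible diagonal operator. Applying (Q1) to $W_{h'}dW_h^{-1}=u'^{-1}u\in\cB$ shows that $h$ and $h'$ are close.
\end{proof}

For a bijective coarse equivalence $h$, the map $\Ad W_h$ preserves both controlled and quasi-local operators. It is inner when $X=Y$ and $h$ is close to the identity. Theorem \ref{thm:uniform} therefore has the following two consequences.

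\begin{cor}\label{cor:bij}
For coarse spaces $X$ and $Y$ with bounded geometry, the following are equivalent:
\begin{enumerate}
\item There is a bijective coarse equivalence $X\to Y$.
\item For all $p\in[1,\infty)$, some isometric isomorphism $B^p_u(X)\to B^p_u(Y)$ carries $\ell^\infty(X)$ onto $\ell^\infty(Y)$.
\item For some $p\in[1,\infty)$, the algebras $B^p_u(X)$ and $B^p_u(Y)$ are isomorphic.
\item For some $p\in[1,\infty)$, the algebras $B^p_{ql}(X)$ and $B^p_{ql}(Y)$ are isomorphic.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:outu}
For every $p\in[1,\infty)$, the assignment $h\mapsto\Ad W_h$ induces isomorphisms from $\mathrm{BijCoa}(X)$ onto $\Out(B^p_u(X))$ and onto $\Out(B^p_{ql}(X))$.
\end{cor}

\begin{rem}
Let $B^\infty_u(X)$ be the closure of the bounded controlled matrices acting on $\ell^\infty(X)$. Transposition identifies it isometrically with the opposite algebra of $B^1_u(X)$. So the statements above about $B^p_u$ also hold for $p=\infty$.
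\end{rem}

\section{Stably isomorphic $\ell^p$ uniform Roe algebras}

In this section, we characterize coarse equivalence by stable isomorphism and by Morita equivalence, and then describe the isomorphisms of $\ell^p$ Roe algebras.

A bijection $\theta:X\times\N\to Y\times\N$ \emph{covers} a coarse equivalence $f$ if $W_\theta$ is $f$-controlled. In that case $\theta^{-1}$ covers every coarse inverse of $f$. Moreover, $\Ad W_\theta$ maps $B^p(X)$ onto $B^p(Y)$, since each block of $W_\theta TW_\theta^{-1}$ involves only finitely many blocks of $T$. The following construction comes from \cite{BNW} and \cite{CL}; we recall it to show that it needs no metric.

\begin{lem}\label{lem:cover}
Every coarse equivalence $f:X\to Y$ is covered by a bijection $\theta$ such that $\Ad W_\theta$ maps $B^p_u(X)\otimes\cK$ onto $B^p_u(Y)\otimes\cK$, and $UB^p(X)$ onto $UB^p(Y)$.
\end{lem}

\begin{proof}
Suppose that $f$ is onto. Enumerate each $f^{-1}(y)$ as $x_0,\dots,x_{n(y)-1}$, and put $\theta(x_i,j)=(y,i+jn(y))$. The numbers $n(y)$ are bounded. So $W_\theta$ is a finite sum of operators $w\otimes v$, where $w$ is induced by an injective restriction of $f$ and $v$ has the form $\delta_j\mapsto\delta_{i+jn}$. Its inverse is the sum of the transposed matrices. The assertions follow by expanding $W_\theta TW_\theta^{-1}$ and $W_\theta^{-1}TW_\theta$. In general, apply this case to $f:X\to f(X)$ and to a retraction $Y\to f(X)$ that is close to the identity.
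\end{proof}

Recall that unital algebras $\cA_0$ and $\cB_0$ are \emph{Morita equivalent} if $\cA_0\cong QM_n(\cB_0)Q$ for some $n$ and some idempotent $Q$ that generates $M_n(\cB_0)$ as a two-sided ideal.

\begin{thm}\label{thm:stable}
For coarse spaces $X$ and $Y$ with bounded geometry, and either choice of $\cK$, the following are equivalent:
\begin{enumerate}
\item There is a coarse equivalence $X\to Y$.
\item For all $p\in[1,\infty)$, the algebras $B^p_u(X)\otimes\cK$ and $B^p_u(Y)\otimes\cK$ are isometrically isomorphic.
\item For some $p\in[1,\infty)$, the algebras $B^p_u(X)\otimes\cK$ and $B^p_u(Y)\otimes\cK$ are isomorphic.
\item For some $p\in[1,\infty)$, the algebras $B^p_u(X)$ and $B^p_u(Y)$ are Morita equivalent.
\item For some $p\in[1,\infty)$, the algebras $UB^p(X)$ and $UB^p(Y)$ are isomorphic.
\item For some $p\in[1,\infty)$, the algebras $B^p(X)$ and $B^p(Y)$ are isomorphic.
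\end{enumerate}
If they hold, then (3)--(6) hold for every $p\in[1,\infty)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:cover}, (1) implies (2), (3), (5) and (6) for every $p$. Clearly (2) implies (3). By Theorem \ref{thm:like}, each of (5) and (6) implies (1).

(3) $\Rightarrow$ (4), with the same $p$: Put $R=B^p_u(Y)\otimes\cK$ and $e=1\otimes e_{00}$, so that $eRe\cong B^p_u(Y)$. The algebraic ideal generated by $e$ is dense in $R$, because finite rank operators are dense in $\cK$. A dense ideal of a Banach algebra contains every idempotent $q$, since $qrq$ is invertible in $qRq$ when $r$ is near $q$. The same remarks apply over $X$.

Let $q\in R$ be the image of $1\otimes e_{00}$ under the given isomorphism. Then $qRq\cong B^p_u(X)$, and each of $q$ and $e$ lies in the ideal generated by the other. Write $q=\sum_{k=1}^nr_ks_k$ with $r_k\in qRe$ and $s_k\in eRq$, and put $Q=(s_jr_k)_{j,k}$. The map $a\mapsto(s_jar_k)_{j,k}$ is an isomorphism from $qRq$ onto $QM_n(eRe)Q$, with inverse $(t_{jk})\mapsto\sum r_jt_{jk}s_k$. For $s\in eRq$ and $r\in qRe$ we have $sr=\sum_{j,k}(sr_j)(s_jr_k)(s_kr)$, and $e$ is a sum of such products $sr$. So the entries of $Q$ generate $eRe$ as an ideal, and $Q$ generates $M_n(eRe)$.

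(4) $\Rightarrow$ (1): Put $\cA=B^p_u(X)$ and $\cB=M_n(B^p_u(Y))$. The latter is a Roe-like algebra over $Y$ with $|S'|=n$. We have an isomorphism $\cA\to Q\cB Q$ and a finite sum $1=\sum_kb_kQb_k'$ in $\cB$. Take $U$ and $V$ from Lemma \ref{lem:spatial}, and put
\[\cU=\{U\}\cup\{b_kU\}_k,\qquad\cV=\{V\}\cup\{Vb_k'\}_k.\]
Condition (L1) holds because $U\cA V\subseteq\cB$ and $V\cB U=VQ\cB QU=\cA$. Condition (L2) holds because $VU=1$ and $\sum_k(b_kU)(Vb_k')=1$. Now apply Proposition \ref{prop:link}.
\end{proof}

Finally, we turn to the isomorphisms of $\ell^p$ Roe algebras. A \emph{multiplier} of $\cB$ is an operator $u\in B(L_Y)$ with $u\cB\subseteq\cB$ and $\cB u\subseteq\cB$. We call it \emph{invertible} if it has an inverse that is also a multiplier.

\begin{thm}\label{thm:roe}
Let $X$ and $Y$ be coarse spaces with bounded geometry, and let $p\in[1,\infty)$. Every isomorphism $B^p(X)\to B^p(Y)$ equals $\Ad(uW_\theta)$, where $\theta$ covers a coarse equivalence and $u$ is an invertible multiplier of $B^p(Y)$.
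\end{thm}

\begin{proof}
Put $\cA=B^p(X)$ and $\cB=B^p(Y)$, and write the isomorphism as $\Ad U$. By transposition, as in Theorem \ref{thm:uniform}, we may assume $p\le2$. Take $f$ as in Proposition \ref{prop:approx}, let $\theta$ cover $f$, and put $W=W_\theta$ and $u=UW^{-1}$. Then $u\cB u^{-1}=\cB$.

If $P'$ is a cutoff on $L_Y$, then $P=W^{-1}P'W$ is a cutoff on $L_X$. By Proposition \ref{prop:approx}, $uP'=UPW^{-1}$ is a limit of sums $\sum_lb_lM_lW^{-1}$. Each $M_lW^{-1}$ is controlled with finitely supported blocks, so $uP'\in\cB$. The elements $b\in\cB$ with $b=P'b$ for some cutoff $P'$ are dense in $\cB$. Hence $u\cB\subseteq\cB$.

Symmetrically, $U^{-1}W\cA\subseteq\cA$, and conjugating by $W$ gives $u^{-1}\cB\subseteq\cB$. Since $\cB u^{\pm1}=u^{\pm1}\cB$, both $u$ and $u^{-1}$ are multipliers.
\end{proof}

\begin{cor}\label{cor:outroe}
For every $p\in[1,\infty)$, sending a coarse equivalence to $\Ad W_\theta$, where $\theta$ covers it, induces an isomorphism $\mathrm{Coa}(X)\to\Out(B^p(X))$.
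\end{cor}

\begin{proof}
If $\theta$ covers a map close to the identity, then $W_\theta$ is controlled and is an invertible multiplier. Covering bijections can be composed, so we obtain a well-defined homomorphism. It is onto by Theorem \ref{thm:roe}.

Suppose that $\theta$ covers $f$ and that $\Ad W_\theta=\Ad u$ for an invertible multiplier $u$. Then $d=u^{-1}W_\theta$ commutes with every finitely supported matrix over a single coarse component, so it is a scalar on each component. Thus $de\in B^p(X)$, and $W_\theta e=u(de)\in B^p(X)$. By (Q1), $f$ is close to the identity.
\end{proof}

\end{document}
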